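\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\El}{E^\ell}
\newcommand{\Ef}{E^f}
\newcommand{\BSP}{\textsc{Bilevel Shortest Path}}
\newcommand{\BSPsu}{\textsc{BSP-Strong-Undir}}
\newcommand{\kcycle}{\textsc{Shortest-$k$-Cycle}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\val}{val}

\title{Bilevel Shortest Paths and Shortest $k$-Cycles\\ via Minimum-Cost Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henke and Wulf proved that the undirected bilevel shortest path problem with strong path completion is $\Sigma^p_2$-complete, and that, for constantly many leader's edges, it is equivalent to finding a shortest cycle through constantly many given vertices. They obtained a randomized algorithm for polynomially bounded costs. For arbitrary costs, a recent theorem of Zhao and Xiao yields deterministic algorithms whose running time is a polynomial of degree $2^{O(k^2)}$, where $k$ is the number of leader's edges or given vertices. We reduce this degree to $k+O(1)$. In a graph with $n$ vertices and $m$ edges, we solve the bilevel problem with $O(m^{k-1}(m+n\log n))$ and the cycle problem with $O(m^{k-2}(m+n\log n))$ arithmetic operations, deterministically and for arbitrary nonnegative rational costs. Both bounds come from a structure theorem: a shortest path through $k$ prescribed edges becomes a minimum-cost flow once $k-1$ further edges of it are known. The number $k-1$ is best possible. We also show that the bilevel problem with weak path completion cannot be approximated within any factor unless $\mathrm{P}=\mathrm{NP}$, which answers another question of Henke and Wulf.
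\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{bilevel optimization problem} involves two players with different objectives. The \emph{leader} commits to a decision, and the \emph{follower} answers with a solution that is optimal for the follower's own objective. Even when the underlying single-player problem is easy, predicting this answer can be hard, and choosing the best commitment can be harder still.

Henke and Wulf~\cite{HW} demonstrated this for the {\BSP} problem. Every edge of a graph belongs to one of the two players. The leader selects some leader's edges, and the follower adds follower's edges so as to connect two given vertices. Under \emph{strong path completion}, the selected edges must form a simple path. Under \emph{weak path completion}, they only have to contain one. Henke and Wulf showed that the strong variant is $\Sigma^p_2$-complete and that the weak variant is NP-complete.

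One entry of their classification is an equivalence rather than a complexity class. It concerns the strong variant in undirected graphs, {\BSPsu}, with constantly many leader's edges. They proved it equivalent to {\kcycle}, the problem of finding a shortest simple cycle through $k$ given vertices, for constant $k$. This gave a randomized algorithm for polynomially bounded costs. They asked about deterministic algorithms, about arbitrary costs, and about the approximability of the weak variant.

\textbf{Our results.}
Let $n$ and $m$ be the numbers of vertices and edges. For arbitrary nonnegative rational costs, we give deterministic algorithms that solve
\begin{itemize}
\item {\BSPsu} with $k\ge1$ leader's edges in $O(m^{k-1}(m+n\log n))$ operations (Theorem~\ref{thm:bsp}), and
\item {\kcycle} with $k\ge3$ in $O(m^{k-2}(m+n\log n))$ operations (Theorem~\ref{thm:cycle}).
\end{itemize}
The hidden constants do not depend on $k$. Polynomial solvability for fixed $k$ already follows from the recent work of Zhao and Xiao~\cite{ZX}, with an exponent of $2^{O(k^2)}$. To our knowledge, this was the best bound for general $k$, both among deterministic algorithms and among algorithms for arbitrary costs; see Table~\ref{tab:results}. Our bound remains useful when $k$ grows with the graph, and it shows how many leader's edges the $\Sigma^p_2$-completeness theorem of~\cite{HW} needs (Corollary~\ref{cor:threshold}).

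The algorithms only enumerate small edge sets and compute minimum-cost flows. Their correctness rests on our main structural result, the \emph{linkage theorem} (Theorem~\ref{thm:linkage}). Consider a shortest $s$-$t$-path through $k$ prescribed edges. Between any two consecutive prescribed edges, one can mark an edge of the path such that the following holds. The rest of the path is a cheapest family of disjoint paths from the ends of the prescribed edges to $s$, $t$, and the ends of the marked edges, \emph{even if these ends may be paired arbitrarily}. The number $k-1$ of marked edges cannot be lowered (Theorem~\ref{thm:tight}).

Finally, we strengthen the NP-completeness of the weak variant to inapproximability within any factor (Theorem~\ref{thm:weak}). We do not obtain a running time of the form $f(k)\,m^{O(1)}$ for the strong variant. This question remains open.

\begin{table}[ht]
\centering
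\begin{tabular}{l|llll}
 & $k$ & weights & algorithm & operations\\
\hline
\cite{BHT} & any & polynomially bounded & randomized & $2^kn^{O(1)}$\\
\cite{Yam,IK,SY} & $3$ & arbitrary & deterministic & $O(nm^3)$\\
via \cite{ZX} & any & arbitrary & deterministic & $(n+m)^{2^{O(k^2)}}$\\
Theorem~\ref{thm:cycle} & $\ge3$ & arbitrary & deterministic & $O(m^{k-2}(m+n\log n))$
\end{tabular}
\caption{Algorithms for {\kcycle} with nonnegative integer weights. Polynomial factors for the bit length of the numbers are omitted.}
\label{tab:results}
\end{table}

\subsection{Related literature}

The {\BSP} problem belongs to the class of partitioned-items bilevel problems. We refer to~\cite{HW} for an overview of this class and to~\cite{Mul,BDLMM} for later work on independent sets and matchings.

Whether a cycle through $k$ given elements \emph{exists} can be decided in deterministic polynomial time for fixed $k$, see~\cite{Kaw}. Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} find a \emph{shortest} such cycle by a randomized algorithm for unit weights, which extends to polynomially bounded weights. For those weights, their algorithm is faster than ours when $k$ is large. The case $k=2$ is a minimum-cost flow problem~\cite{Suu}. The case $k=3$ can be solved by combining Yamaguchi's reduction~\cite{Yam} with the weighted linear matroid parity algorithm of Iwata and Kobayashi~\cite{IK}, see~\cite[Section~4.4]{SY}. Our algorithm solves it with $O(m)$ runs of Dijkstra's algorithm.

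The closest earlier result is that of Zhao and Xiao~\cite{ZX}. They find vertex-disjoint paths of minimum total length between $k$ given pairs in deterministic time $(n+m)^{2^{O(k^2)}}$ times a polynomial in the input length. Trying all orders and directions of the prescribed elements turns this into an algorithm for both of our problems. Their method also guesses marked positions on an optimal solution, but uses them in a dynamic program whose analysis relies on the treewidth of vital linkages. Their problem is more general than ours, and we do not improve their bound for it.

Our proof combines several known ideas. The sum of determinants in Section~\ref{sec:cancel} is a path version of Wahlstr\"om's formula for cycles through given vertices~\cite{Wah}; cancellation by reversal in characteristic two is also the basis of~\cite{BHT}. The potentials and forts in Section~\ref{sec:forts} are weighted analogues of zero forcing processes~\cite{AIM} and their obstructions~\cite{FH}. Ferrero et al.~\cite{Fer} showed that unweighted zero forcing produces linkages that are uniquely determined by their two sets of ends. The alternative between potentials and forts is modeled on the duality for tropical linear independence and mean payoff games~\cite{IR,AGG}. The plan of excluding an obstruction by showing that it forces a second solution was suggested by the parity arguments of Thomason~\cite{Tho78} and Thomassen~\cite{Tho97} for Hamiltonian cycles.

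\medskip

Section~\ref{sec:def} contains the definitions and two standard tools. We prove the linkage theorem and its tightness in Section~\ref{sec:strong} and derive the algorithms in Section~\ref{sec:few}. Section~\ref{sec:inapprox} treats the weak variant, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Problem formulation}\label{sec:def}

Graphs are simple and, except in Section~\ref{sec:inapprox}, undirected. Paths and cycles do not repeat vertices and are identified with their edge sets where convenient. For an edge set $Z$, we write $V(Z)$ for the set of its ends, and $f(Z):=\sum_{e\in Z}f(e)$ for a function $f$ on the edges.

An instance $I$ of the {\BSP} problem consists of a graph $G=(V,E)$, a partition $E=\El\cup\Ef$ into leader's and follower's edges, distinct vertices $s,t$ joined by some path, and costs $c,d\colon E\to\mathbb{Q}_{\ge0}$. As in~\cite{HW}, the strong variant asks for
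\[
\begin{aligned}
\mathrm{OPT}_{\mathrm{str}}(I):=\min\ & c(X\cup Y)\\
\text{s.t. } & X\subseteq\El,\\
& Y\in\argmin\{d(Y') : Y'\subseteq\Ef,\ X\cup Y'\text{ is an $s$-$t$-path}\}.
\end{aligned}
\]
The minimum ranges over both $X$ and $Y$, so the follower breaks ties in favor of the leader. The value $\mathrm{OPT}_{\mathrm{weak}}(I)$ is defined in the same way, with ``is'' replaced by ``contains''.

In the {\kcycle} problem, we are given a graph with nonnegative rational edge weights and a set $K$ of $k$ vertices. We have to find a cycle of minimum weight that visits all of $K$, or report that none exists.

Running times count arithmetic operations and comparisons on integers whose bit length is polynomial in the input size. Completeness statements refer to the usual decision versions.

\subsection{General insights}

Once the leader has chosen $X$, the follower looks for an \emph{$X$-path}, that is, an $s$-$t$-path containing all edges of $X$. Let $w\colon E\to\Z_{\ge0}$ be weights with $w=0$ on $X$. We call $(G,s,t,X,w)$ \emph{normal} if
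\begin{itemize}
\item $X$ is a nonempty matching with $s,t\notin V(X)$, and
\item $w$ is positive on $E\setminus X$, and distinct subsets of $E\setminus X$ have distinct weights.
\end{itemize}
A normal instance has at most one shortest $X$-path.

\begin{lemma}\label{lem:normal}
The search for a shortest $X$-path with $|X|=k\ge1$ reduces to a normal instance with $n+2k$ vertices, $k$ prescribed edges, and $m+k$ other edges.
\end{lemma}

\begin{proof}
Replace each edge of $X$ by a path of three edges of weight zero, and prescribe only the middle one. This gives a weight-preserving bijection between the old and the new feasible paths. Let $e_1,\dots,e_{m+k}$ be the edges that are not prescribed, and replace $w(e_i)$ by $2^{m+k}w(e_i)+2^{i-1}$. The instance is now normal. The added terms sum to less than $2^{m+k}$, so strict inequalities between path weights are preserved.
\end{proof}

Let $A,B\subseteq V$ with $|A|=|B|$. An \emph{$A$-$B$-linkage} is a family of $|A|$ vertex-disjoint paths in the graph $(V,E\setminus X)$, each starting in $A$ and ending in $B$. No pairing of $A$ with $B$ is specified. Each vertex of $A$ is the first vertex of a path and each vertex of $B$ is the last vertex of a path. In particular, each vertex of $A\cap B$ forms a path without edges.

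\begin{observation}\label{obs:flow}
With $O(|A|(m+n\log n))$ operations, one can find an $A$-$B$-linkage of minimum weight or decide that no $A$-$B$-linkage exists.
\end{observation}

\begin{proof}
This is a minimum-cost flow problem with unit vertex capacities and flow value $|A|$. After splitting the vertices, the successive shortest path method solves it by $|A|$ runs of Dijkstra's algorithm~\cite{AMO}.
\end{proof}

\section{Strong path completion variant}\label{sec:strong}

Until the end of Section~\ref{sec:proof}, we fix a normal instance $(G,s,t,X,w)$ with $|X|=k$ that has an $X$-path. Let $P$ be the shortest one. Deleting the edges of $X$ splits $P$ into subpaths $P_0,\dots,P_k$, numbered from $s$ to $t$. By normality, each of them has at least one edge.

\begin{theorem}[Linkage theorem]\label{thm:linkage}
There is a set $Z$ consisting of one edge from each of $P_1,\dots,P_{k-1}$ with the following property. The $2k$ paths obtained from $P$ by deleting the edges of $X\cup Z$ form an $A$-$B$-linkage of minimum weight, where $A=V(X)$ and $B=V(Z)\cup\{s,t\}$.
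\end{theorem}

A direct exchange argument does not suffice, because the union of a cheaper linkage with $X\cup Z$ may consist of a path and several cycles. Instead, we try to construct a dual solution of the flow problem and let it determine $Z$. If this construction fails, it leaves an obstruction that we call a fort. We turn a fort into a vector that is almost in the kernel of a symmetric matrix. This forces a generating function of the $X$-paths to vanish, although no term in it can cancel the contribution of $P$. We begin with the algebraic part.

\subsection{Cancellation lemma}\label{sec:cancel}

Let $\K$ be a field of characteristic two. A matrix $L\in\K^{V\times V}$ is \emph{admissible} if it is symmetric and $L_{uv}=0$ whenever $u\ne v$ and $uv\notin E\setminus X$. For such a matrix, define
\begin{equation}\label{eq:F}
F(L):=\sum_{Q\text{ an $X$-path}}\ \Bigl(\prod_{uv\in Q\setminus X}L_{uv}\Bigr)\det L[V\setminus V(Q)].
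\end{equation}
Here $L[S]$ is the principal submatrix indexed by $S$, and the empty determinant is $1$.

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
Let $L$ be admissible. Suppose that a nonzero vector $y\in\K^V$ satisfies $y_v=0$ for all $v\in V(X)$ and $(Ly)_u=0$ for all $u\in V\setminus\{s,t\}$. Then $F(L)=0$.
\end{lemma}

\begin{proof}
For each of the $2^k$ orientations $\sigma$ of the edges in $X$, let $L^\sigma$ be the square matrix obtained from $L$ by deleting the rows of the tails and the columns of the heads. For $u,v\in\{s,t\}$, let $D_\sigma(u,v)$ be the determinant of $L^\sigma$ without row $u$ and column $v$. Signs can be ignored in characteristic two.

\emph{Claim.} We have $F(L)=\sum_\sigma D_\sigma(t,s)$.

\emph{Proof of the claim.} Expand the determinants. Each nonzero term is given by an orientation $\sigma$ and a bijection $\rho$ from the remaining rows to the remaining columns, and its value is $\prod_uL_{u,\rho(u)}$. Consider the arcs $(u,\rho(u))$ together with the arcs of $\sigma$. Every vertex has one outgoing and one incoming arc, except that no arc leaves $t$ and no arc enters $s$. Hence these arcs partition $V$ into a directed $s$-$t$-path and directed cycles, possibly of length one or two.

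Suppose that some edge of $X$ is not on the path. Take the first such edge in a fixed order of $X$, and reverse the cycle containing it. As $L$ vanishes on $X$, this cycle has length at least three. The result is a term with a different orientation $\sigma$, and it has the same value because $L$ is symmetric. The operation is an involution, so all these terms cancel in pairs.

In each remaining term, the path is an $X$-path $Q$. It determines $\sigma$, and the cycles form an arbitrary permutation of $V\setminus V(Q)$. Summing over these permutations gives the summand of $Q$ in~\eqref{eq:F}. This proves the claim.

Reversing all arcs of $\sigma$ transposes $L^\sigma$. Since $X\ne\emptyset$, this groups the orientations into pairs, and we obtain
\begin{equation}\label{eq:sums}
\sum_\sigma\det L^\sigma=0,\qquad \sum_\sigma D_\sigma(t,t)=0,\qquad \sum_\sigma D_\sigma(s,t)=\sum_\sigma D_\sigma(t,s)=F(L).
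\end{equation}
Put $\alpha:=(Ly)_s$ and $\beta:=(Ly)_t$. The entry $L_{ss}$ does not occur in~\eqref{eq:F}, and changing it affects no coordinate of $Ly$ other than $\alpha$. If $y_s\ne0$, we may therefore assume that $\alpha\ne0$.

Let $y^\sigma$ be the restriction of $y$ to the columns of $L^\sigma$. Only zero entries are removed. Thus $L^\sigma y^\sigma$ has the entry $\alpha$ in row $s$, the entry $\beta$ in row $t$, and zeros elsewhere.

\emph{Case 1:} $\alpha=0$. Then $y_s=0$. The matrix $L^\sigma$ without row $t$ and column $s$ thus has a nonzero kernel vector. So $D_\sigma(t,s)=0$ for every $\sigma$, and $F(L)=0$.

\emph{Case 2:} $\alpha\ne0$. Multiply $L^\sigma y^\sigma$ by the adjugate of $L^\sigma$ and read off coordinate $t$. This gives
\[
y_t\det L^\sigma=\alpha D_\sigma(s,t)+\beta D_\sigma(t,t).
\]
Summing over $\sigma$ and using~\eqref{eq:sums} yields $0=\alpha F(L)$.
\end{proof}

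\subsection{Potentials and forts}\label{sec:forts}

Let $C:=V\setminus V(X)$ and $R:=V\setminus\{s,t\}$. For $u\in V$, put $w(uu):=0$ and
\[
N(u):=\{z\in C : z=u\text{ or }uz\in E\}.
\]
An edge with an end in $C$ never belongs to $X$. We call a pair $(u,v)\in R\times C$ \emph{regular} if
\[
uv\in P\qquad\text{or}\qquad u=v\notin V(P).
\]
Informally, the regular pairs are the ways of entering $v$ that agree with $P$: along an edge of $P$ in either direction, or by a loop if $P$ does not visit $v$.

Given $\psi\colon C\to\Z$, a vertex $u$ is a \emph{parent} of $v\in C$ if $(u,v)$ is regular and
\begin{equation}\label{eq:parent}
\psi(v)-w(uv)\ \ge\ \psi(z)-w(uz)\qquad\text{for all }z\in N(u).
\end{equation}
We call $\psi$ a \emph{potential} if every vertex of $C$ has a parent.

A \emph{fort} is a nonempty set $U\subseteq C$ together with a function $\psi\colon U\to\Z$ such that, for every regular pair $(u,v)$ with $v\in U$, some $z\in(N(u)\cap U)\setminus\{v\}$ satisfies
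\begin{equation}\label{eq:fort}
\psi(z)-w(uz)\ \ge\ \psi(v)-w(uv).
\end{equation}

\begin{lemma}\label{lem:alternative}
There is a potential or a fort.
\end{lemma}

\begin{proof}
Start with $\psi=0$ on $C$. As long as some vertex of $C$ has no parent, choose one and increase its value by $1$. This process is used only in the proof, so its length does not matter. If it stops, we have a potential.

The process maintains the following invariant: for every regular pair $(u,v)$ with $\psi(v)>0$, some $z\in N(u)\setminus\{v\}$ satisfies~\eqref{eq:fort}. Indeed, just before $\psi(v)$ is increased, $u$ is not a parent of $v$, so some $z\ne v$ satisfies~\eqref{eq:fort} strictly. By integrality, \eqref{eq:fort} still holds afterwards. Increasing the values of other vertices cannot violate it.

Suppose that the process does not stop, and let $W$ be the largest edge weight. At some point, a value exceeds $|C|\,W$. At that point, one of the $|C|$ intervals $(jW,(j+1)W]$ with $0\le j<|C|$ contains no value of $\psi$. Fix such a $j$ and let $U:=\{v\in C:\psi(v)>(j+1)W\}$, which is nonempty. For a regular pair $(u,v)$ with $v\in U$, the vertex $z$ from the invariant satisfies $\psi(z)\ge\psi(v)-W>jW$, and hence $z\in U$. So $U$ with the restriction of $\psi$ is a fort.
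\end{proof}

The next lemma is the only place where the optimality of $P$ is used.

\begin{lemma}\label{lem:nofort}
There is no fort.
\end{lemma}

\begin{proof}
Suppose that $(U,\psi)$ is a fort. We work in the field $\K=\mathbb{F}_2(\tau)$ of rational functions in $\tau$. For $a\in\K$, let $\val(a)$ be the smallest exponent in the Laurent expansion of $a$ at $\tau=0$, with $\val(0)=\infty$. Then $\val(ab)=\val(a)+\val(b)$ and $\val(a+b)\ge\min\{\val(a),\val(b)\}$, with equality if $\val(a)\ne\val(b)$.

Define $y_v:=\tau^{-\psi(v)}$ for $v\in U$ and $y_v:=0$ otherwise. This vector is nonzero and vanishes on $V(X)$. We construct an admissible matrix $L$ such that
\begin{enumerate}
\item[(i)] $(Ly)_u=0$ for all $u\in R$,
\item[(ii)] $\val(L_{uv})\ge w(uv)$ for all $uv\in E\setminus X$, with equality if $uv\in P$, and
\item[(iii)] $\val(L_{uu})\ge0$ for all $u\in V$, and $\val(L_{uu}-1)>0$ if $u\notin V(P)$.
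\end{enumerate}

We start from the symmetric matrix $L^0$ with $L^0_{uv}=\tau^{w(uv)}$ for $uv\in P\setminus X$, with $L^0_{uu}=1$ for $u\notin V(P)$, and with zeros elsewhere. It is admissible and satisfies (ii) and (iii). For $u\in R$, the error in (i) is
\[
r_u:=(L^0y)_u=\sum_{v\in U:\ (u,v)\text{ regular}}\tau^{\,w(uv)-\psi(v)}.
\]
We correct each row separately.

Fix $u\in R$ with $r_u\ne0$. The sum has at most two terms, and two equal terms would cancel. So a unique term has the smallest exponent. Let $v$ be its index, so that $\val(r_u)=w(uv)-\psi(v)$. Choose $z\in(N(u)\cap U)\setminus\{v\}$ maximizing $\psi(z)-w(uz)$. By the definition of a fort, $z$ exists and satisfies~\eqref{eq:fort}. This has three consequences.
\begin{enumerate}
\item[(a)] The pair $(u,z)$ is not regular, since otherwise it would contribute a second term with exponent at most $\val(r_u)$. Hence either $z=u\in V(P)$ or $uz\in E\setminus P$.
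\item[(b)] The element $\lambda:=r_u/y_z$ satisfies $\val(\lambda)=w(uv)-\psi(v)+\psi(z)\ge w(uz)$.
\item[(c)] The vertex $z$ maximizes $\psi(z)-w(uz)$ over all of $N(u)\cap U$. In particular, if $u\in U$, then $\psi(z)-\psi(u)\ge w(uz)$.
\end{enumerate}
If $z=u$, let $M^u$ be the matrix whose only nonzero entry is $M^u_{uu}=\lambda$. If $z\ne u$, let $M^u$ have the entries
\[
M^u_{uz}=M^u_{zu}=\lambda,\qquad M^u_{zz}=\lambda y_u/y_z,
\]
and zeros elsewhere. In both cases, $M^uy$ has the entry $r_u$ in row $u$ and zeros elsewhere; in the second case, row $z$ equals $\lambda y_u+\lambda y_u=0$. Moreover, in the second case, $M^u_{zz}=0$ if $u\notin U$, and otherwise $\val(M^u_{zz})\ge2w(uz)>0$ by (b) and (c).

Let $L:=L^0+\sum_uM^u$, where $u$ ranges over the vertices of $R$ with $r_u\ne0$. Then (i) holds because $r_u+r_u=0$. By (a) and (b), the off-diagonal corrections lie on edges outside $P$, and their valuation is at least the weight of the edge. So $L$ is admissible and satisfies (ii). Every diagonal correction either has positive valuation, or has nonnegative valuation and lies at a vertex of $P$. This gives (iii).

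By (i) and Lemma~\ref{lem:cancel}, we have $F(L)=0$. On the other hand, all entries of $L$ have nonnegative valuation, and hence so do all its minors. By (ii), the summand of an $X$-path $Q$ in~\eqref{eq:F} therefore has valuation at least $w(Q)$. The matrix $L[V\setminus V(P)]$ differs from the identity matrix only by entries of positive valuation, so its determinant has valuation $0$. Thus the summand of $P$ has valuation exactly $w(P)$. Since $w(Q)>w(P)$ for all other $X$-paths $Q$, we get $\val(F(L))=w(P)<\infty$, a contradiction.
\end{proof}

\subsection{Proof of the linkage theorem}\label{sec:proof}

It remains to read off the set $Z$ from a potential and to use the potential as a dual solution.

\begin{proof}[Proof of Theorem~\ref{thm:linkage}]
By Lemmas~\ref{lem:alternative} and~\ref{lem:nofort}, there is a potential $\psi$. Fix a parent $p(v)$ of each $v\in C$. If $v\notin V(P)$, then $p(v)=v$. Otherwise, $p(v)$ is a neighbor of $v$ on $P$. If $u=p(v)$ lies in $C\setminus\{v\}$, then~\eqref{eq:parent} with $z=u$ gives $\psi(v)\ge\psi(u)+w(uv)>\psi(u)$. Hence no two distinct vertices are parents of each other.

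Let $1\le i\le k-1$, and let $v_0,\dots,v_r$ be the vertices of $P_i$ in order. The two ends belong to $V(X)$ and the other vertices to $C$. If $p(v_j)=v_{j+1}$ and $j+1<r$, then $p(v_{j+1})=v_{j+2}$ by the previous paragraph. So there is an index $q\in\{0,\dots,r-1\}$ with
\[
p(v_j)=v_{j-1}\quad\text{for }1\le j\le q,\qquad p(v_j)=v_{j+1}\quad\text{for }q<j<r.
\]
We put the edge $v_qv_{q+1}$ into $Z$.

On $P_0$, the parent of $s$ is its only neighbor on $P$. By the same argument, the parent of every vertex of $P_0$ in $C$ is then its neighbor farther from $s$. The symmetric statement holds for $P_k$ and $t$. Consequently, the arcs $(p(v),v)$ with $v\in C\cap V(P)$ are exactly the edges of $P\setminus(X\cup Z)$, directed from $A=V(X)$ to $B=V(Z)\cup\{s,t\}$. Let $\mathcal P$ be the resulting $A$-$B$-linkage.

Now let $\mathcal Q$ be any $A$-$B$-linkage. For $v\in C=V\setminus A$, let $p_{\mathcal Q}(v)$ be the predecessor of $v$ if $v$ lies on a path of $\mathcal Q$, and let $p_{\mathcal Q}(v):=v$ otherwise. Then $p_{\mathcal Q}$ is a bijection from $C$ to $V\setminus B$ with $v\in N(p_{\mathcal Q}(v))$ for all $v\in C$. Also, $p_{\mathcal P}=p$. For $u\in V\setminus B$, define
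\[
\pi(u):=\max_{z\in N(u)}\bigl(\psi(z)-w(uz)\bigr).
\]
We obtain
\[
w(\mathcal Q)=\sum_{v\in C}w\bigl(p_{\mathcal Q}(v)\,v\bigr)\ \ge\ \sum_{v\in C}\bigl(\psi(v)-\pi(p_{\mathcal Q}(v))\bigr)=\sum_{v\in C}\psi(v)-\sum_{u\in V\setminus B}\pi(u).
\]
The right-hand side does not depend on $\mathcal Q$. By~\eqref{eq:parent}, equality holds for $\mathcal Q=\mathcal P$. Hence $\mathcal P$ has minimum weight.
\end{proof}

\subsection{Tightness}

One might hope to save marked edges by letting some ends of prescribed edges act as sinks of the flow. The following theorem shows that this is impossible in general.

\begin{theorem}\label{thm:tight}
For every $k\ge2$, there is a normal instance with $|X|=k$ and a unique $X$-path $P$ for which the following holds. Let $Z\subseteq P\setminus X$. Suppose that the paths obtained from $P$ by deleting $X\cup Z$ can be directed so that they form a minimum-weight linkage from the set of their first vertices to the set of their last vertices. Then $|Z|\ge k-1$.
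\end{theorem}

\begin{proof}
Triangulate a polygon whose corners $0,\dots,k$ lie on a circle. There are $k-1$ triangles; we call their sides \emph{segments}. Replace each corner $i$ by a path $P_i$ along a short arc of the circle. Replace each segment $ij$ by $k$ edges between $P_i$ and $P_j$, called \emph{rungs}. Do this so that no two rungs cross, every inner vertex of each $P_i$ lies on exactly one rung, and the ends of the $P_i$ lie on none. For $1\le i\le k$, join the facing ends of $P_{i-1}$ and $P_i$ by an edge of $X$. This produces a path $P$, whose ends we call $s$ and $t$. Rungs get weight $1$ and edges of $P\setminus X$ get weight $2$. We then break ties as in Lemma~\ref{lem:normal}, which preserves strict inequalities.

After adding the edge $st$, the graph is outerplanar with outer cycle $P\cup\{st\}$. A cycle that uses a rung stays on one side of that rung, while both sides contain an edge of $X\cup\{st\}$. Hence $P$ is the only $X$-path.

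Assume that $|Z|\le k-2$ and that directions as in the statement are given. Call an edge of $P\setminus(X\cup Z)$ \emph{forward} if it is directed towards $t$, and \emph{backward} otherwise. The rungs of each segment bound $k-1$ quadrilateral faces, no two of which share an edge of $P$. For each segment, choose one of these faces that has no edge in $Z$. Let $u,u',v,v'$ be its vertices in their order on $P$, so that its rungs are $uv'$ and $u'v$. Suppose that $uu'$ and $vv'$ are both forward. Replacing the arcs $(u,u')$ and $(v,v')$ by $(u,v')$ and $(v,u')$ preserves all indegrees and outdegrees and lowers the weight. After discarding cycles, we get a cheaper linkage, which is impossible. The same applies if both edges are backward. So each chosen face has one forward and one backward edge.

At each corner $i$ of a triangle, consider the part of $P_i$ between the chosen faces of the two sides of the triangle that meet at $i$. All these parts are edge-disjoint. As there are $k-1$ triangles, some triangle has no edge of $Z$ in any of its three parts. At each corner of this triangle, the edges of the two chosen faces are both forward or both backward. By the previous paragraph, the three corners have pairwise different directions, a contradiction.
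\end{proof}

\section{Case of few leader's edges}\label{sec:few}

We first solve the follower's problem by trying all candidates for the set $Z$.

\begin{theorem}\label{thm:path}
Let $G$ have nonnegative integer edge weights, and let $X\subseteq E$ with $|X|=k\ge1$. One can find a shortest $X$-path, or decide that none exists, by at most $\binom{2m}{k-1}$ minimum-cost flow computations. Each of them takes $O(k(m+n\log n))$ operations.
\end{theorem}

\begin{proof}
If $k\ge n$, there is no $X$-path. Otherwise, set the weights on $X$ to zero and apply Lemma~\ref{lem:normal}. We obtain a normal instance, again denoted by $(G,s,t,X,w)$, with at most $3n$ vertices and at most $2m$ edges outside $X$.

For each matching $Z\subseteq E\setminus X$ with $|Z|=k-1$ and $s,t\notin V(Z)$, compute a minimum-weight linkage from $V(X)$ to $V(Z)\cup\{s,t\}$ by Observation~\ref{obs:flow}. If it exists and its edges form an $s$-$t$-path together with $X\cup Z$, record this path. Return the cheapest recorded path, or report infeasibility if there is none.

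Every recorded path is an $X$-path. Conversely, suppose that an $X$-path exists, and let $P$ be the shortest one. The set $Z$ of Theorem~\ref{thm:linkage} is among the sets tried. Since distinct subsets of $E\setminus X$ have distinct weights, the linkage computed for it has the edge set $P\setminus(X\cup Z)$. So $P$ is recorded.
\end{proof}

\begin{theorem}\label{thm:bsp}
The problem {\BSPsu} with $|\El|=k\ge1$ and arbitrary nonnegative rational costs can be solved deterministically with $O(m^{k-1}(m+n\log n))$ operations. The hidden constant does not depend on $k$.
\end{theorem}

\begin{proof}
Scale $c$ and $d$ to integers, and let $w(e):=(1+c(E))\,d(e)+c(e)$ for $e\in\Ef$. Among any family of subsets of $\Ef$, a set of minimum weight minimizes $d$ first and $c$ second. For a fixed $X\subseteq\El$, the follower's response is therefore given by a shortest $X$-path in the graph $(V,\Ef\cup X)$. If there is no such path, then $X$ is infeasible. We compute the response for every $X\subseteq\El$ and return the solution that is cheapest for the leader.

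The choice $X=\emptyset$ requires one run of Dijkstra's algorithm. By Theorem~\ref{thm:path} and Vandermonde's identity, the other choices together require at most
\[
\sum_{j=1}^k\binom kj\binom{2m}{j-1}=\binom{2m+k}{k-1}\le\frac{(3m)^{k-1}}{(k-1)!}
\]
flow computations, each with $O(k(m+n\log n))$ operations. The sequence $k\,3^{k-1}/(k-1)!$ is bounded, and the theorem follows.
\end{proof}

Henke and Wulf~\cite{HW} proved that {\BSPsu} is $\Sigma^p_2$-complete when $|\El|$ is unrestricted. We can now say how many leader's edges this hardness requires.

\begin{corollary}\label{cor:threshold}
For every fixed $\varepsilon>0$, the problem {\BSPsu} is $\Sigma^p_2$-complete on instances with $|\El|\le m^\varepsilon$. On any class of instances with $|\El|\le m^{o(1)}$, it can be solved in deterministic time $2^{N^{o(1)}}$, where $N$ is the input length. On such a class, it is thus not even NP-hard, unless every problem in NP can be solved in time $2^{N^{o(1)}}$.
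\end{corollary}

\begin{proof}
For the first statement, attach $\lceil|\El|^{1/\varepsilon}\rceil$ new leaves to $s$ by follower's edges. They lie on no $s$-$t$-path and do not change the optimum. The second statement follows from Theorem~\ref{thm:bsp}. The third holds because a time bound of the form $2^{N^{o(1)}}$ is preserved under polynomial-time reductions.
\end{proof}

\subsection[The shortest-k-cycle problem]{The shortest-$k$-cycle problem}

The reduction in~\cite{HW} from {\kcycle} to the bilevel problem roughly doubles $k$. We avoid this loss by applying Theorem~\ref{thm:path} directly.

\begin{theorem}\label{thm:cycle}
For $k\ge3$, the {\kcycle} problem with arbitrary nonnegative rational weights can be solved deterministically with $O(m^{k-2}(m+n\log n))$ operations. The hidden constant does not depend on $k$.
\end{theorem}

\begin{proof}
We may assume that the weights are integers and that $k\le m$. Replace each $v\in K$ by two copies $v'$ and $v''$. Replace each edge by edges of the same weight between all copies of its two ends. Fix $v_0\in K$, set $s:=v_0'$ and $t:=v_0''$, and add the edges $X:=\{v'v'':v\in K\setminus\{v_0\}\}$ with weight zero. The new graph has at most $2n$ vertices and $5m$ edges.

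Every cycle through $K$ gives an $X$-path of the same weight. Conversely, identifying the copies turns an $X$-path into a closed walk of the same weight that visits all of $K$ and repeats no vertex other than its starting point. Since $k\ge3$, this walk is a cycle. As $|X|=k-1$, Theorem~\ref{thm:path} uses at most $(10m)^{k-2}/(k-2)!$ flow computations. The sequence $k\,10^{k-2}/(k-2)!$ is bounded, which gives the claimed number of operations.
\end{proof}

\section{Inapproximability}\label{sec:inapprox}

We now turn to the weak variant. Our construction combines the shortcut edges from the NP-hardness proof in~\cite{HW} with the classical reduction for paths avoiding forbidden pairs~\cite{GMO}. We let the shortcuts form a matching, so that the follower cannot use two of them in a row.

\begin{theorem}\label{thm:weak}
It is NP-hard to distinguish $\mathrm{OPT}_{\mathrm{weak}}(I)=0$ from $\mathrm{OPT}_{\mathrm{weak}}(I)\ge1$, even if all costs are $0$ or $1$. This holds in undirected graphs and in directed acyclic graphs. Hence the weak variant has no polynomial-time approximation algorithm with any factor, unless $\mathrm{P}=\mathrm{NP}$.
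\end{theorem}

\begin{proof}
We reduce from \textsc{3SAT}. Given a formula with $q$ clauses, create vertices $a_j,b_j$ for $1\le j\le q$, and let $s:=a_1$ and $t:=b_q$. There are three kinds of edges.
\begin{itemize}
\item For each literal of clause $j$, there is a \emph{literal path} from $a_j$ to $b_j$ with $3q$ new inner vertices. It consists of leader's edges with $c=d=0$.
\item For $j<q$, there is a \emph{connector} $b_ja_{j+1}$. It is a follower's edge with $c=0$ and $d=1$.
\item For each pair of complementary literals in different clauses, a \emph{shortcut} joins inner vertices of their literal paths. It is a follower's edge with $c=1$ and $d=0$. There are enough inner vertices to choose all shortcuts pairwise disjoint.
\end{itemize}

Suppose that the formula is satisfiable, and fix a satisfying assignment. Let $X$ consist of the path of one true literal from each clause. Every shortcut has an end on the path of a false literal. This end has degree one in $(V,X\cup\Ef)$ and is neither $s$ nor $t$. So no $s$-$t$-path in this graph uses a shortcut, and every such path uses all connectors. The set of connectors is therefore an optimal response, and the leader pays $0$.

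Conversely, let $(X,Y)$ be a feasible solution with $c(X\cup Y)=0$. Then $Y$ contains no shortcut. Hence $Y$ consists of all $q-1$ connectors, and $X$ contains a complete literal path for each clause. Choose one such literal per clause. Suppose that the literals chosen for clauses $i<j$ are complementary. Then the follower could replace the $j-i$ connectors between these clauses by the corresponding shortcut. This response is feasible and cheaper than $Y$, a contradiction. So the chosen literals can all be made true, and the formula is satisfiable.

Since the costs are integers, this proves the undirected case. For the directed case, orient the literal paths from $a_j$ to $b_j$, and orient connectors and shortcuts towards the later clause. The graph is acyclic, and both arguments apply unchanged.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A shortest path through $k$ prescribed edges is determined by $k-1$ further edges and one minimum-cost flow. This gives deterministic algorithms with exponent $k+O(1)$ for {\BSPsu} and for {\kcycle}, with arbitrary nonnegative costs. For the weak variant, no approximation is possible unless $\mathrm{P}=\mathrm{NP}$.

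The strongest result one could hope for is a deterministic algorithm with $2^{O(k)}m^{O(1)}$ operations for arbitrary costs, which would match the randomized bound of~\cite{BHT} for small weights. We neither obtain nor rule out such an algorithm, even with an arbitrary function of $k$ in place of $2^{O(k)}$. By Theorem~\ref{thm:tight}, it cannot come from marking fewer edges in the linkage theorem. One would need a faster way of finding the marked edges, or a subroutine that is more powerful than minimum-cost flow.

\begin{thebibliography}{99}
\small

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{AIM} AIM Minimum Rank -- Special Graphs Work Group. Zero forcing sets and the minimum rank of graphs. \emph{Linear Algebra Appl.} 428 (2008).

\bibitem{AGG} M.~Akian, S.~Gaubert, and A.~Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.} 22 (2012).

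\bibitem{BHT} A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman. Shortest cycle through specified elements. \emph{Proc. SODA}, 2012.

\bibitem{BDLMM} C.~Buchheim, L.~Duer, E.~Ley, M.~Merkert, and K.~Muluk. Complexity of partitioned-items response problems: matchings and perfect matchings. arXiv:2607.09953, 2026.

\bibitem{FH} C.~C. Fast and I.~V. Hicks. Effects of vertex degrees on the zero-forcing number and propagation time of a graph. \emph{Discrete Appl. Math.} 250 (2018).

\bibitem{Fer} D.~Ferrero, M.~Flagg, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, S.~Meyer, S.~Nasserasr, and B.~Shader. Rigid linkages and partial zero forcing. arXiv:1808.05553, 2018.

\bibitem{GMO} H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Trans. Software Eng.} SE-2 (1976).

\bibitem{HW} D.~Henke and L.~Wulf. On the complexity of the bilevel shortest path problem. arXiv:2412.21134, 2024.

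\bibitem{IK} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity algorithm. \emph{SIAM J. Comput.} 51 (2022).

\bibitem{IR} Z.~Izhakian and L.~Rowen. The tropical rank of a tropical matrix. \emph{Comm. Algebra} 37 (2009).

\bibitem{Kaw} K.~Kawarabayashi. An improved algorithm for finding cycles through elements. \emph{Proc. IPCO}, 2008.

\bibitem{Mul} K.~Muluk. On the complexity of bilevel independent set problem. arXiv:2605.25927, 2026.

\bibitem{SY} R.~Sato and Y.~Yamaguchi. Exact matching in matrix multiplication time. arXiv:2508.04081, 2025.

\bibitem{Suu} J.~W. Suurballe. Disjoint paths in a network. \emph{Networks} 4 (1974).

\bibitem{Tho78} A.~G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Ann. Discrete Math.} 3 (1978).

\bibitem{Tho97} C.~Thomassen. Chords of longest cycles in cubic graphs. \emph{J. Combin. Theory Ser. B} 71 (1997).

\bibitem{Wah} M.~Wahlstr\"om. Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem. \emph{Proc. STACS}, 2013.

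\bibitem{Yam} Y.~Yamaguchi. Shortest disjoint $\mathcal S$-paths via weighted linear matroid parity. \emph{Proc. ISAAC}, 2016.

\bibitem{ZX} J.~Zhao and M.~Xiao. Algorithms for minimum-sum disjoint paths in undirected graphs. arXiv:2612.20867, 2026.

\end{thebibliography}

\end{document}
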